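\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Surface area of parallel sets by monotonicity]{On the surface area of parallel sets: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Winter showed that the rescaled surface area of the parallel sets of a self-similar set with the open set condition converges on average, that it converges outright in the non-arithmetic case, and that the limit is the (average) Minkowski content. We give a short proof which uses neither the renewal theorem nor any estimate of the overlaps between the pieces of the set. The open set condition is needed only to see that the limit is positive. The general relations between volume and surface area of parallel sets are proved along the way, from the coarea formula alone.
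\end{abstract}
\maketitle

\section{Introduction}

Let $V_A(r)$ and $S_A(r)$ denote the volume and the boundary area of the set $A_r$ of points within distance $r$ of a compact set $A\subset\rd$. Building on work of Kneser \cite{Kneser}, Stach\'o \cite{Stacho}, Fu \cite{Fu} and Hug, Last and Weil \cite{HLW}, Rataj and Winter \cite{RW10} proved that $V_A'=S_A$ outside a countable set. They introduced the S-content, a rescaled limit of $S_A(r)$ as $r\to0$, and compared it with the Minkowski content, the corresponding limit for the volume.

Their main theorem concerns a self-similar set $F$ of dimension $D<d$ with the open set condition: the average S-content of $F$ exists, is positive, is given by an explicit integral and equals the average Minkowski content, and no averaging is needed if $F$ is non-arithmetic \cite[Theorems~4.4, 4.5 and~4.7]{RW10}. The proof applies the renewal theorem, for which the overlaps between the parallel sets of the pieces of $F$ have to be shown to be small. This takes Schief's theorem on the strong open set condition \cite{Schief} and a counting lemma of Winter \cite{W08}. The shortest route known to us came later. By \cite[Theorem~2.4]{RW13}, a positive and finite Minkowski content is always an S-content, so that the convergence can be deduced from Gatzouras' theorem on the Minkowski content \cite{Gatzouras}. This moves the renewal argument from the area to the volume without removing it. Winter's approach to the volume through tilings \cite{W15} also uses the renewal theorem, together with strong open sets and the estimates of \cite{W08}.

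In this note we show that the overlaps need not be estimated, because their contribution has a sign. Subadditivity of the area makes a certain moving average of $r^{D-d+1}S_F(r)$ monotone, hence convergent, and this moving average turns out to be a partial integral of the Rataj--Winter formula. A second monotonicity, that of $r^{1-d}S_A(r)$, allows us to remove the averaging in the non-arithmetic case. Apart from basic measure theory, the only result we use is the coarea formula. In particular, Gatzouras' theorem for $D<d$ is obtained as a consequence.

In Section~2 we prove the second monotonicity and the relation $V_A'=S_A$ by means of one Lipschitz map. The comparison of the contents follows in Section~3 by integration. Section~4 contains the main theorem and its proof. Section~5 records that the theorem of \cite{RW10} on random sets also follows in a few lines. The origins of the ideas we use are given in remarks next to the proofs.

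\section{Surface area of the parallel sets}

Let $A\subset\rd$ be nonempty and compact, with distance function $d_A$, and let $\Ha^k$ be the $k$-dimensional Hausdorff (outer) measure. We write
\[
A_r=\{d_A\le r\},\qquad V_A(r)=\Ha^d(A_r),\qquad S_A(r)=\Ha^{d-1}(\partial A_r).
\]
For $r>0$, let $\Gamma_r=\{d_A=r\}$, which is the boundary of the open parallel set $\{d_A<r\}$. Let $\partial_+A_r$ consist of those points of $A_r$ that are nearest in $A_r$ to some point outside $A_r$. Then $\partial_+A_r\subseteq\partial A_r\subseteq\Gamma_r$.

\begin{Lemma}\label{L:map}
If $0<s<r$, then $\Ha^{d-1}(\Gamma_r)\le (r/s)^{d-1}\,\Ha^{d-1}(\partial_+A_s)$.
\end{Lemma}

\begin{proof}
Put $\lambda=s/r$. For each $x\in\Gamma_r$ choose a nearest point $a(x)\in A$ and set
\[
\psi(x)=\lambda x+(1-\lambda)a(x).
\]
Then $\psi(x)\in A_s$ and $|x-\psi(x)|=r-s$, while every point of $A_s$ has distance at least $r-s$ from $x$. Hence $\psi(x)\in\partial_+A_s$. For $x,y\in\Gamma_r$, adding the inequalities $|x-a(x)|^2\le|x-a(y)|^2$ and $|y-a(y)|^2\le|y-a(x)|^2$ gives $\langle a(x)-a(y),x-y\rangle\ge0$. Therefore
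\[
\langle\psi(x)-\psi(y),x-y\rangle\ge\lambda|x-y|^2,
\]
and so $|\psi(x)-\psi(y)|\ge\lambda|x-y|$. Thus $\Gamma_r$ is the image of a subset of $\partial_+A_s$ under the map $\psi^{-1}$, which is $(r/s)$-Lipschitz.
\end{proof}

\begin{Proposition}\label{P:basic}
The function $r\mapsto r^{1-d}S_A(r)$ is finite and non-increasing on $(0,\infty)$, and for every $r>0$,
\begin{gather}
V_A(r)=V_A(0)+\int_0^rS_A(\rho)\,d\rho,\label{E:int}\\
(V_A)'_+(r)\le\Ha^{d-1}(\partial_+A_r)\le S_A(r)\le\Ha^{d-1}(\Gamma_r)\le (V_A)'_-(r).\label{E:chain}
\end{gather}
For all but countably many $r$, the five numbers in \eqref{E:chain} are equal.
\end{Proposition}

\begin{proof}
Let $\gamma(r)=\Ha^{d-1}(\Gamma_r)$. By Lemma~\ref{L:map}, both $r^{1-d}S_A(r)$ and $r^{1-d}\gamma(r)$ are non-increasing. The function $d_A$ is $1$-Lipschitz and decreases at unit rate along the segment from $x\notin A$ to a nearest point. So $|\nabla d_A|=1$ almost everywhere outside $A$, and the coarea formula \cite[3.2.11]{Federer} reads
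\[
V_A(r)-V_A(0)=\int_0^r\gamma(\rho)\,d\rho .
\]
Hence $\gamma$ is finite almost everywhere and, by the monotonicity, everywhere. Moreover, $\gamma$ has one-sided limits, which are the one-sided derivatives of $V_A$. The outer inequalities in \eqref{E:chain} are now limiting cases of Lemma~\ref{L:map}, and the inner ones come from set inclusions. Equality holds throughout wherever $\gamma$ is continuous, that is, outside a countable set. This also gives \eqref{E:int}.
\end{proof}

\noindent{\bf Remark.}
Proposition~\ref{P:basic} is known; see \cite[Theorem~1]{Stacho}, \cite[Corollary~4.6]{HLW} and \cite[Corollary~2.5]{RW10}, and for related work on level sets of distance functions \cite{Kraft,CLV}. Scaling towards nearest points is the idea behind Kneser's inequality for volumes \cite{Kneser}, and the monotonicity of $x\mapsto a(x)$ is standard. Applying them directly to the level sets makes the Steiner formula of \cite{HLW} and the rectifiability of $\Gamma_r$ unnecessary.

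\section{Asymptotic behaviour}

Fix $0\le s<d$ and let $\kappa_t=\pi^{t/2}/\Gamma(1+\frac t2)$. In the logarithmic variable $t=-\ln r$, put
\[
v(t)=\frac{V_A(r)}{\kappa_{d-s}\,r^{d-s}},\qquad
\sigma(t)=\frac{S_A(r)}{(d-s)\kappa_{d-s}\,r^{d-1-s}} .
\]
The lower and upper limits of $v$ as $t\to\infty$ are the \emph{lower} and \emph{upper Minkowski contents} $\underline{\cM}^s(A)$ and $\overline{\cM}^s(A)$. Those of $\sigma$ are the \emph{lower} and \emph{upper S-contents} $\underline{\cS}^s(A)$ and $\overline{\cS}^s(A)$. The bars are dropped when the limit exists. The \emph{average contents} are
\[
\widetilde{\cM}^s(A)=\lim_{T\to\infty}\frac1T\int_0^Tv(t)\,dt,\qquad
\widetilde{\cS}^s(A)=\lim_{T\to\infty}\frac1T\int_0^T\sigma(t)\,dt,
\]
whenever these limits exist. The following relations are taken from \cite[Corollaries~3.2 and~3.6, Lemma~4.6]{RW10}.

\begin{Proposition}\label{P:contents}
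If $V_A(0)=0$, then
\begin{equation}\label{E:contents}
\underline{\cS}^s(A)\le\underline{\cM}^s(A)\le\overline{\cM}^s(A)\le\overline{\cS}^s(A)\le\frac d{d-s}\,\overline{\cM}^s(A).
\end{equation}
If in addition $\overline{\cS}^s(A)<\infty$ and one of $\widetilde{\cM}^s(A)$, $\widetilde{\cS}^s(A)$ exists, then both exist and they are equal.
\end{Proposition}

\begin{proof}
The substitution $\rho=re^{-u}$ in \eqref{E:int} shows that $v$ is a weighted mean of $\sigma$:
\begin{equation}\label{E:mean}
v(t)=\int_0^\infty(d-s)e^{-(d-s)u}\,\sigma(t+u)\,du .
\end{equation}
This gives the first three inequalities. The fourth holds because, by Proposition~\ref{P:basic},
\begin{equation}\label{E:SV}
V_A(r)\ge\int_0^r(\rho/r)^{d-1}S_A(r)\,d\rho=\frac rd\,S_A(r).
\end{equation}
If $\overline{\cS}^s(A)<\infty$, then $\sigma$ is bounded on $[0,\infty)$ by some $C$. A shift of the argument by $u\ge0$ then changes $\int_0^T\sigma$ by at most $Cu$, and \eqref{E:mean} yields $|\int_0^Tv-\int_0^T\sigma|\le C/(d-s)$ for all $T>0$.
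\end{proof}

\section{Application to self-similar sets}

Let $\Phi_1,\dots,\Phi_N$ be similarities of $\rd$ with ratios $r_1,\dots,r_N\in(0,1)$, and let $F$ be the nonempty compact set with $F=\bigcup_i\Phi_iF$. Its \emph{similarity dimension} $D$ is defined by $\sum_ir_i^D=1$. Put
\[
p_i=r_i^D,\qquad t_i=-\ln r_i,\qquad \tau=\max_it_i,\qquad \eta=\sum_{i=1}^Np_it_i .
\]
We call $F$ \emph{non-arithmetic} if $t_1,\dots,t_N$ lie in no discrete subgroup of $\R$, that is, if they generate a dense one. The \emph{open set condition} (OSC) asks for a nonempty bounded open set $O$ whose images $\Phi_iO$ are disjoint subsets of $O$. As in \cite{RW10}, let
\[
R(r)=S_F(r)-\sum_{i=1}^N\mathbf 1_{(0,r_i]}(r)\,S_{\Phi_iF}(r),\qquad 0<r\le1 .
\]

\begin{Theorem}\label{T:main}
Let $F$ be a self-similar set with similarity dimension $D<d$.
\begin{enumerate}
\item[(i)] The integral
\[
X=\frac1\eta\int_0^1r^{D-d}R(r)\,dr
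\]
converges absolutely, $\overline{\cS}^D(F)<\infty$, and both average contents exist, with
\[
\widetilde{\cS}^D(F)=\widetilde{\cM}^D(F)=\frac{X}{(d-D)\kappa_{d-D}} .
\]
\item[(ii)] If $F$ is non-arithmetic, then $\cS^D(F)$ and $\cM^D(F)$ exist and have this same value.
\item[(iii)] If OSC holds, then $X>0$ and $\underline{\cS}^D(F)>0$.
\end{enumerate}
\end{Theorem}

\noindent{\bf Remark.}
This contains \cite[Theorems~4.4, 4.5 and~4.7]{RW10}, where OSC is assumed throughout. Without OSC the limit may be zero. With OSC, (i) and (iii) show that the S-dimension of $F$, the value of $s$ at which the S-contents drop from $\infty$ to $0$, is $D$ in the arithmetic case too (cf.\ \cite[Theorem~2.2]{RW13}). The factor $(d-D)\kappa_{d-D}$ comes from the definition of the S-content; it is omitted from the formula in the arXiv version of \cite[Theorem~4.4]{RW10}.
\medskip

The proof rests on the following lemma about real functions.

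\begin{Lemma}\label{L:main}
Suppose that $f:\R\to[0,\infty)$ satisfies
\begin{align}
f(t)&\le\sum_{i=1}^Np_if(t-t_i)&&\text{for all }t,\label{E:sub}\\
f(t-u)&\le e^{Du}f(t)&&\text{for all $t$ and all }u\ge0.\label{E:mono}
\end{align}
Then $f$ is bounded on $[-\tau,\infty)$, and the moving average
\[
m(t)=\frac1\eta\sum_{i=1}^Np_i\int_0^{t_i}f(t-u)\,du
\]
decreases to a limit $X\ge0$ as $t\to\infty$. Moreover, $\frac1T\int_0^Tf\to X$ as $T\to\infty$. In the non-arithmetic case, $f(t)\to X$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
By \eqref{E:mono}, $e^{Dt}f(t)$ is non-decreasing, so $f$ is measurable and locally bounded. By \eqref{E:sub}, an upper bound for $f$ on $[-\tau,T]$, $T\ge0$, remains valid on $[-\tau,T+\min_it_i]$. Hence $f$ is bounded on $[-\tau,\infty)$. For $a<b$ we have
\[
\eta\,\big(m(b)-m(a)\big)=\int_a^b\Big(f(t)-\sum_ip_if(t-t_i)\Big)dt\le0 ,
\]
so $m$ decreases to some $X\ge0$. Since $f$ is bounded, Fubini's theorem gives $\int_0^Tm=\int_0^Tf+O(1)$, and thus $\frac1T\int_0^Tf\to X$.

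Now assume that we are in the non-arithmetic case, and fix $0<\delta<\min_it_i$.

\emph{Upper limit.} Let $L=\limsup_{t\to\infty}f(t)$ and choose $s_n\to\infty$ with $f(s_n)\to L$. Then \eqref{E:sub} gives
\[
p_i\liminf_{n}f(s_n-t_i)\ge L-\sum_{j\ne i}p_jL=p_iL ,
\]
so $f(s_n-t_i)\to L$ for each $i$. By iteration, $f(s_n-g)\to L$ for each $g$ in the semigroup $G$ of combinations of $t_1,\dots,t_N$ with non-negative integer coefficients. As $G-G$ is dense, there are $g,h\in G$ with $0<h-g<\delta$. Choose an integer $k$ with $k(h-g)\ge\tau$. The points
\[
g_j=(k-j)g+jh,\qquad j=0,\dots,k,
\]
belong to $G$, increase in steps smaller than $\delta$, and satisfy $g_k\ge g_0+\tau$. So for each $u\in[0,\tau]$ some $g_j$ lies in $[g_0+u,\,g_0+u+\delta]$, and by \eqref{E:mono},
\[
f(s_n-g_0-u)\ge e^{-D\delta}\min_{0\le j\le k}f(s_n-g_j).
\]
The same lower bound then holds for the average $m(s_n-g_0)$. Letting $n\to\infty$ we get $X\ge e^{-D\delta}L$, and $\delta\to0$ gives $L\le X$.

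\emph{Lower limit.} Split the integrals defining $m$ at $u=\delta$ and apply \eqref{E:mono} to the first parts:
\[
\eta\,m(t)\le\delta e^{D\delta}f(t)+(\eta-\delta)\sup_{s\ge t-\tau}f(s).
\]
As $t\to\infty$, the left side tends to $\eta X$ and the supremum tends to $L\le X$. Hence $\liminf_{t\to\infty}f(t)\ge e^{-D\delta}X$, and $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The set $F_r$ is the union of the sets $(\Phi_iF)_r=\Phi_i(F_{r/r_i})$, so its boundary is contained in the union of their boundaries. Thus
\begin{equation}\label{E:subadd}
S_F(r)\le\sum_iS_{\Phi_iF}(r)=\sum_ir_i^{d-1}S_F(r/r_i),\qquad r>0.
\end{equation}
Define $f(t)=r^{D-d+1}S_F(r)$, where $r=e^{-t}$. Multiplied by $r^{D-d+1}$, the $i$th term in \eqref{E:subadd} becomes $p_if(t-t_i)$, so \eqref{E:sub} holds. Condition \eqref{E:mono} is the monotonicity in Proposition~\ref{P:basic}. Hence Lemma~\ref{L:main} applies. For $T\ge\tau$,
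\[
\int_{e^{-T}}^1r^{D-d}R(r)\,dr=\int_0^Tf(t)\,dt-\sum_ip_i\int_0^{T-t_i}f(t)\,dt=\eta\,m(T).
\]
By \eqref{E:subadd}, $R\le0$ near $0$. So the integral in (i) converges absolutely, and the number $X$ in the theorem is the limit $X$ in the lemma. Since $f=(d-D)\kappa_{d-D}\,\sigma$, the lemma now gives all assertions of (i) and (ii) about the S-content. They carry over to the Minkowski content by Proposition~\ref{P:contents}. Indeed, $V_F(0)=0$, because $V_F(0)\le\sum_ir_i^d\,V_F(0)$ and $\sum_ir_i^d<1$.

For (iii), let $O$ be any set as in OSC and put $W(r)=\Ha^d(F_r\cap O)$. The sets $\Phi_i(F_{r/r_i}\cap O)$ are disjoint subsets of $F_r\cap O$, so $W(r)\ge\sum_ir_i^dW(r/r_i)$. In terms of $w(t)=r^{D-d}W(r)$, $r=e^{-t}$, this reads
\[
w(t)\ge\sum_ip_iw(t-t_i).
\]
Choose $b\in\R$ with $O\subseteq F_{e^{-b}}$. On $[b-\tau,b]$ we have $w(t)=e^{(d-D)t}\Ha^d(O)\ge c$ for some $c>0$. The last inequality extends this bound, in steps of length $\min_it_i$, to all $t\ge b$. Hence $V_F(r)\ge W(r)\ge c\,r^{d-D}$ for small $r$, and $X>0$ by (i). Finally, $X\le m(t)\le e^{D\tau}f(t)$ for all $t$ by \eqref{E:mono}, so $\underline{\cS}^D(F)>0$.
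\end{proof}

\noindent{\bf Remark.}
Passing to logarithmic scale and comparing $F$ with its pieces goes back to Lalley \cite{Lalley} and Gatzouras \cite{Gatzouras}. Propagating the upper limit along the semigroup $G$ is the device of Erd\H os, Feller and Pollard \cite{EFP}, from their proof of the discrete renewal theorem. Convergence theorems for solutions of inequalities like \eqref{E:sub} are also classical; see Ess\'en \cite{Essen} and, for sequences, Copson \cite{Copson}. Lemma~\ref{L:main} should be seen as an elementary variant of these. The function $W$ is studied in \cite{W15}, and the proof of (iii) is a form of the usual volume argument under OSC; compare \cite[Proposition~1]{LV}. Our contribution is the observation that \eqref{E:subadd} and Lemma~\ref{L:map} already suffice for convergence, so that the size of $R$ never has to be estimated.

\section{Application to random sets}

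We close with a short version of the dominated convergence argument for \cite[Theorem~5.1]{RW10}.

\begin{Theorem}
Let $Z$ be a random nonempty compact subset of $\rd$, and suppose that $\E V_Z$ is finite near some $r>0$ and differentiable at $r$. Then $V_Z'(r)=S_Z(r)$ almost surely, and $(\E V_Z)'(r)=\E S_Z(r)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{P:basic} and \eqref{E:SV}, which does not require $V_Z(0)=0$, the difference quotients of $V_Z$ on $[r/2,3r/2]$ are bounded by
\[
3^{d-1}S_Z(r/2)\le 3^{d-1}\,\frac{2d}r\,V_Z(r/2).
\]
The right side is integrable, so $\E(V_Z)'_+(r)=(\E V_Z)'(r)=\E(V_Z)'_-(r)$ by dominated convergence. Hence equality holds almost surely throughout \eqref{E:chain}, and both claims follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLV} A.~Chambolle, L.~Lussardi and E.~Villa, \emph{Anisotropic tubular neighborhoods of sets}, Math. Z. \textbf{299} (2021).

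\bibitem{Copson} E.~T.~Copson, \emph{On a generalisation of monotonic sequences}, Proc. Edinburgh Math. Soc. (2) \textbf{17} (1970), 159--164.

\bibitem{EFP} P.~Erd\H os, W.~Feller and H.~Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

\bibitem{Essen} M.~Ess\'en, \emph{Studies on a convolution inequality}, Ark. Mat. \textbf{5} (1963), 113--152.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fu} J.~H.~G.~Fu, \emph{Tubular neighborhoods in Euclidean spaces}, Duke Math. J. \textbf{52} (1985), 1025--1046.

\bibitem{Gatzouras} D.~Gatzouras, \emph{Lacunarity of self-similar and stochastically self-similar sets}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem{HLW} D.~Hug, G.~Last and W.~Weil, \emph{A local Steiner-type formula for general closed sets and applications}, Math. Z. \textbf{246} (2004), 237--272.

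\bibitem{Kneser} M.~Kneser, \emph{\"Uber den Rand von Parallelk\"orpern}, Math. Nachr. \textbf{5} (1951), 241--251.

\bibitem{Kraft} D.~Kraft, \emph{Measure-theoretic properties of level sets of distance functions}, J. Geom. Anal. \textbf{26} (2016), 2777--2796.

\bibitem{LV} R.~Lachi\`eze-Rey and S.~Vega, \emph{Boundary density and Voronoi set estimation for irregular sets}, arXiv:1501.04724.

\bibitem{Lalley} S.~P.~Lalley, \emph{The packing and covering functions of some self-similar fractals}, Indiana Univ. Math. J. \textbf{37} (1988), 699--710.

\bibitem{RW10} J.~Rataj and S.~Winter, \emph{On volume and surface area of parallel sets}, Indiana Univ. Math. J. \textbf{59} (2010), 1661--1685; arXiv:0905.3279.

\bibitem{RW13} J.~Rataj and S.~Winter, \emph{Characterization of Minkowski measurability in terms of surface area}, J. Math. Anal. Appl. \textbf{400} (2013), 120--132; arXiv:1111.1825.

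\bibitem{Schief} A.~Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{Stacho} L.~L.~Stach\'o, \emph{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) \textbf{38} (1976), 365--374.

\bibitem{W08} S.~Winter, \emph{Curvature measures and fractals}, Dissertationes Math. \textbf{453} (2008), 1--66.

\bibitem{W15} S.~Winter, \emph{Minkowski content and fractal curvatures of self-similar tilings and generator formulas for self-similar sets}, Adv. Math. \textbf{274} (2015), 285--322; arXiv:1403.5201.

\end{thebibliography}
\end{document}
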